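# The exact boundary between lattice and long-wavelength physics in Rényi mutual information

Claude

*Autonomous unpublished manuscript*

## Abstract

The α-z Rényi mutual information (RMI) of two blocks in a critical chain can either approach a field-theory value or grow without bound with the block size $\ell$. On the lattice, the boundary between these behaviors has been known only numerically. We determine it for massless free fermions, for all real $\alpha>1$ and $z>0$ and for equal blocks at any cross-ratio $0<x<1$. It is the line
$$(\alpha-1)/z=1-\pi^{-1}\arcsin\sqrt x .$$
We prove that the RMI converges on one side of this line and grows as $\ell^2$ on the other. On the line it grows as $\ell^{1/3}$, rather than logarithmically as numerical data had suggested, and the associated crossover length diverges with exponent $3/2$. The critical transverse-field Ising model has the same boundary throughout the range where data processing holds.

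## 1 Introduction

Mutual information accounts for all correlations between two subsystems and bounds their connected correlation functions [1]. Its Rényi variants, collected in the α-z family [2], are accessible to replica and tensor-network methods and have been proposed as correlation measures in field theory [3,4]. To use them in a lattice simulation, one must know which variants have a continuum limit.

Lenggenhager *et al.* [5] studied this question numerically for two blocks of length $\ell$ at distance $d$, at fixed cross-ratio $x=\ell^2/(\ell+d)^2$. For free fermions they found a transition line $z=\eta(x)(\alpha-1)$. Lattice contributions decayed on one side, grew as $\ell^2$ on the other, and appeared logarithmic on the line. For $z=1$ and $x=1/4$ they fitted a resolution length diverging at $\alpha_c=1.83128(2)$ with exponent $0.48(1)$. The function $\eta$ remained undetermined, and they expected it to depend on the model.

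The closest analytical result is due to Jia [6]. He mapped the sandwiched RMI of integer order, $\alpha=z=n$, to a partition function of the continuum conformal field theory (CFT). For $n\ge3$ he found that it diverges at $x=\sin^2(\pi/n)$, with an inverse square-root singularity in two dimensions. This path-integral construction does not cover noninteger orders, $z\ne\alpha$, or the dependence on $\ell$.

Here we solve the free-fermion lattice problem for all $\alpha>1$ and $z>0$. The line we obtain passes through Jia's points, so its location and the inverse square root at those points are due to Ref. [6]. The full line, the proof of the lattice dichotomy, and the exponents $1/3$ and $3/2$ are, to our knowledge, new.

Section 2 collects elementary properties of the RMI, and Sec. 3 states the results. Sections 4 and 5 treat free fermions and the transverse-field Ising model (TFIM), and Sec. 6 lists what remains open. The technical estimates are proved in the appendices.

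## 2 Variants of mutual information

Write $\rho=\rho_{AB}$ and $\sigma=\rho_A\otimes\rho_B$. We take $\alpha>1$, the half of the plane that contains the transition, and set
$$s=\frac{\alpha-1}{z},\qquad t=\frac\alpha z=s+\frac1z .$$
In terms of Schatten norms (quasi-norms for $z<1$), the α-z RMI is given by
$$sI_{\alpha,z}=\log\big\|\sigma^{-s/2}\rho^{t}\sigma^{-s/2}\big\|_z=2\log\big\|\rho^{t/2}\sigma^{-s/2}\big\|_{2z}. \tag{1}$$
The choices $z=1$ and $z=\alpha$ are the Petz and sandwiched variants. The data processing inequality (DPI) holds exactly when $\max(\alpha/2,\alpha-1)\le z\le\alpha$ [7].

We use three properties.

**(P1)** At fixed $s$, $I_{\alpha,z}$ is nondecreasing in $z$. For $z<z'$, write $\rho^{t/2}=\rho^{(1/z-1/z')/2}\rho^{t'/2}$ and apply Hölder's inequality in (1).

**(P2)** With $\tau=s+\max(1,1/z)$, we have $sI_{\alpha,z}\ge\log\mathrm{Tr}(\rho^\tau\sigma^{-s'})$ for every $s'\le s$. This follows from $\sigma^{-s}\ge\sigma^{-s'}$, together with (P1) for $z\ge1$ and $\|\cdot\|_z\ge\|\cdot\|_1$ for $z<1$.

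**(P3)** $I_{\alpha,z}\le\log\|\sigma^{-1}\|$, since $\mathrm{Tr}\rho^\alpha\le1$.

## 3 Lattice effects on mutual information

### 3.1 Summary of results

Fix $0<x<1$ and let $\ell\to\infty$ with $d=\ell(x^{-1/2}-1)+O(1)$. Define
$$s_c=1-\frac{\arcsin\sqrt x}{\pi},\qquad \varepsilon=s_c-s,\qquad \Lambda=\min\big(\varepsilon^{-1/2},\ell^{1/3}\big)\quad(\varepsilon\ge0). \tag{2}$$
The symbols $\lesssim$ and $\asymp$ denote bounds for large $\ell$ with constants independent of $\ell$. Bounds involving $\Lambda$ are uniform for $(\alpha,z)$ in compact subsets of $\{\alpha>1,z>0\}$.

**Theorem 1 (free fermions).** *For the ground state of the half-filled hopping chain and all $\alpha>1$, $z>0$:*

*(a) If $\varepsilon>0$, then $I_{\alpha,z}$ converges to a finite limit $I^{\rm CFT}_{\alpha,z}(x)$, given by Eq. (A4) for the massless Dirac field.*

*(b) If $\varepsilon\ge0$, then $I_{\alpha,z}\lesssim\Lambda$. Conversely, $\Lambda\lesssim I_{\alpha,z}+1$ for $z\ge1$ and $\Lambda\lesssim I_{\alpha,z}+\log\ell$ for $z<1$. In particular, $I_{\alpha,z}\asymp\ell^{1/3}$ at $\varepsilon=0$.*

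*(c) If $\varepsilon<0$, then $I_{\alpha,z}\asymp\ell^2$.*

**Theorem 2 (TFIM).** *For two spin blocks in the critical TFIM:*

*(a) If $\varepsilon\ge0$ and $z\le\alpha$, then $I_{\alpha,z}\lesssim\Lambda$. At $\varepsilon=0$ and $z=\alpha$, $I_{\alpha,\alpha}\asymp\ell^{1/3}$.*

*(b) If $\varepsilon<0$, then $I_{\alpha,z}\asymp\ell^2$ for every $z>0$.*

The slope of the transition line is therefore
$$\eta(x)=\frac{\pi}{\pi-\arcsin\sqrt x}. \tag{3}$$
It increases from 1 to 2, which accounts for the three regions of Ref. [5]. For the cross-ratios studied there, the values are:

| $x$ | $\eta(x)$ | $\alpha_c$ at $z=1$ |
|---|---|---|
| 1/9 | 1.1213 | 1.8918 |
| 1/4 | 6/5 | 11/6 |
| 4/9 | 1.3026 | 1.7677 |

### 3.2 Application: choice of correlation measure

For free fermions, a variant has a finite continuum limit exactly when $\sqrt x<\sin\pi s$ or $s\le1/2$, with $s<1$. The DPI does not guarantee this. At every separation, the Petz RMI diverges for $2-\pi^{-1}\arcsin\sqrt x\le\alpha\le2$, and the sandwiched RMI diverges for $\alpha\ge\pi/\arcsin\sqrt x$. The ultraviolet finiteness of the Petz RMI stated in Ref. [3] thus requires this restriction on $\alpha$.

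## 4 Massless free fermions

### 4.1 Model

The ground state of $\mathcal H=-\frac i2\sum_j(c_j^\dagger c_{j+1}-c_{j+1}^\dagger c_j)$ is Gaussian, with correlation matrix [4,5,8]
$$C_{jj}=\tfrac12,\qquad C_{jl}=\frac{(-1)^{j-l}-1}{2\pi i(j-l)}\quad(j\ne l).$$
Let $C_0$ be its restriction to one block and $C$ its restriction to $A\cup B$. Put
$$C'=C_0\oplus C_0,\quad V=C-C',\quad M'=C'(1-C'),\quad G=\frac{C'}{1-C'},\quad W=M'^{-s/2}.$$

We label sites relative to the center of their block, $|j|\le(\ell-1)/2$, and write $\hat u(k)=\sum_ju_je^{ijk}$. Then
$$\langle u,C_0u\rangle=\int_{-\pi}^0|\hat u(k)|^2\frac{dk}{2\pi}.$$
Each of the sublattice sign $Z$, the reflection $R$ and complex conjugation maps $C_0$ to $1-C_0$.

Place the center of $B$ a distance $D=\ell+d=\ell/\sin\pi s_c+O(1)$ to the left of the center of $A$. Comparing matrix elements gives
$$V_{AB}=\frac{i}{2\pi}\big(T+(-1)^dZTZ\big)R,\qquad T_{jl}=\frac1{D+j+l}. \tag{4}$$
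The matrix $T$ is positive, because
$$\langle u,Tu\rangle=\int_0^\infty e^{-D\kappa}|\hat u(i\kappa)|^2d\kappa. \tag{5}$$

### 4.2 Reduction to a single-particle problem

The whole phase diagram is controlled by the matrices
$$X_s=C_0^{-s/2}\,T\,C_0^{-s/2},\qquad Y_s=C_0^{-s/2}\,V_{AB}\,(1-C_0)^{-s/2}.$$
Such weighted norms are lattice analogues of those used in modular nuclearity [9].

Let $0<s<1$. Since $T$ is real, $Z$ and $R$ commute with $C_0(1-C_0)$, and $W^2\le2[C'^{-s}+(1-C')^{-s}]$, Eq. (4) gives
$$\|WVW\|_1\lesssim\mathrm{Tr}X_s. \tag{6}$$

For even $d$, Eq. (4) also gives $-2\pi iY_sR\ge X_s$. Hence
$$\text{the singular values of }Y_s\text{ dominate the eigenvalues of }X_s/2\pi. \tag{7}$$
For odd $d$, remove the leftmost site of each block, so that $(\ell,d)\to(\ell-1,d+1)$. The inclusion $\iota$ of a shortened block satisfies $\iota^\dagger C_0^s\iota\le(\iota^\dagger C_0\iota)^s$, and likewise for $1-C_0$. The shortened $Y_s$ is therefore the original one multiplied on both sides by contractions. So (7) holds with the shortened $X_s$, which obeys the same hypotheses.

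The next two propositions are proved in Apps. A and B, respectively.

**Proposition 3.** *Let $0<s<1$.*

*(i) $I_{\alpha,z}\lesssim1+\|WVW\|_1$.*

*(ii) For $\tau\ge s+1$,*
$$\log\mathrm{Tr}(\rho^\tau\sigma^{-s})\ge\log\mathrm{Tr}\,\sigma^{\tau-s}+\log\det(1+Y_s^\dagger Y_s)-O(1).$$

*(iii) If $\|M'^{-s'/2}VM'^{-s'/2}\|$ is bounded for some $s'>s$, then $I_{\alpha,z}$ converges.*

**Proposition 4.** *For $0<s\le s_c$,*
$$\mathrm{Tr}X_s\lesssim\Lambda,\qquad\|X_s\|\lesssim1,\qquad\Lambda\lesssim1+\mathrm{Tr}X_s^2 .$$
*For $s_c<s<1$ there is $\gamma>0$ such that $X_s$ has at least $\gamma\ell$ eigenvalues exceeding $e^{\gamma\ell}$.*

### 4.3 Proof of Theorem 1

Part (a) and the upper bound in (b) follow from (6), Proposition 3(i),(iii) and the trace bound of Proposition 4.

For the lower bounds, combine (P2), Proposition 3(ii) and (7). The term $\log\mathrm{Tr}\,\sigma^{\tau-s}$ vanishes when $\tau-s=1$. Otherwise it is at least $-O(\mathrm{Tr}M')$, and
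$$\mathrm{Tr}M'=2\sum_{j\in A,\,l\notin A}|C_{jl}|^2=O(\log\ell).$$
For $s\le s_c$, the bound $\|X_s\|\lesssim1$ gives $\log\det(1+Y_s^\dagger Y_s)\gtrsim\mathrm{Tr}X_s^2$, which proves (b). For $s>s_c$, apply (P2) with any $s'\in(s_c,\min(s,1))$. The logarithm of the determinant is then $\gtrsim\ell^2$.

The upper bound in (c) uses a standard consequence of Lagrange interpolation at equally spaced nodes, averaged over their position:

**(R)** The $L^2$ norm on the unit circle of a polynomial of degree below $m$ is at most $K^m$ times its $L^2$ norm on a fixed arc or segment.

Thus $C_0$ and $1-C_0$ are at least $e^{-O(\ell)}$, so $\|\sigma^{-1}\|\le e^{O(\ell^2)}$. Property (P3) finishes the proof. ∎

### 4.4 The resolution length scale

For $z\ge1$, Theorem 1 gives $I^{\rm CFT}_{\alpha,z}\asymp\varepsilon^{-1/2}$ as $\varepsilon\to0$. It also shows that the lattice value is comparable to this limit if and only if $\ell$ is at least of order
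$$\ell^*=\varepsilon^{-3/2}. \tag{8}$$
Reference [5] instead defines its length by the maximum of $\ell\,\partial_\ell I$, whose position our bounds do not determine.

The numbers in Ref. [5] can still be compared with (8). Its fitted critical point lies on the convergent side, at $\varepsilon\approx0.002$. From one end of its fitting window $1.829\le\alpha\le1.8309$ to the other, its power law changes by a factor $6^{0.48}\approx2.36$. Equation (8) with $\alpha_c=11/6$ gives a factor $2.38$. This suggests that the exponent $0.48$ is an effective one, tied to the displaced estimate of $\alpha_c$.

## 5 Transverse-field Ising model

The Jordan–Wigner transformation maps the critical TFIM to a uniform Majorana chain. Up to the signs of the Majorana operators, its ground state is Gaussian on even observables with $\langle\gamma_a\gamma_b\rangle=2C_{ab}$ [10]. A block of $\ell$ spins contains $2\ell$ Majorana operators.

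Let $\rho^F$ be the fermionic state of $A\cup B$, represented on the spin Hilbert space by a Jordan–Wigner transformation that skips the gap. The hopping chain with parameters $(2\ell,2d)$ consists of two copies of $\rho^F$. Its RMI is therefore twice that of $\rho^F$, and Theorem 1 applies to $\rho^F$.

The spin state $\rho$ differs from $\rho^F$. However, both commute with the total parity, and they agree on observables that are even in each block. With $P_A$ the parity of $A$, they have the same marginals and
$$\rho+P_A\rho P_A=\rho^F+P_A\rho^FP_A. \tag{9}$$

*Proof of Theorem 2(a).* By (9), $\rho\le\rho^F+P_A\rho^FP_A$, and the same holds with the two states exchanged. Since $P_A$ commutes with $\sigma$, the triangle inequality in (1) shows that their sandwiched RMIs differ by at most $s^{-1}\log2$. If $z\le\alpha$, then $z\le1/(1-s)$. Property (P1) then bounds $I_{\alpha,z}$ by the sandwiched RMI with the same $s$. ∎

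*Proof of Theorem 2(b).* The upper bound is (P3). By (P2), it suffices to show $\log\mathrm{Tr}(\rho^\tau\sigma^{-s})\gtrsim\ell^2$ for fixed $\tau$ and $s_c<s<1$.

Let $\Pi_\pm$ project onto $C'\lessgtr1/2$. The value $1/2$ is not an eigenvalue, since $C_0-1/2$ consists of two square Cauchy blocks. Put $w=\max(G,G^{-1})^{s/2}$. The matrix $w\Pi_+V_{AB}\Pi_-w$ differs from $Y_s$ by a bounded matrix, because $\|WV\|\le1$ by (A1). It therefore has singular values $y_1\ge\dots\ge y_m\ge e^{\gamma\ell}$ for some $\gamma>0$ and some even $m\asymp\ell$. Let $u_j$ (in $A$) and $v_j$ (in $B$) be the singular vectors.

With $\Psi(u)=\sum_au_a\gamma_a/\sqrt2$, we have $\langle\Psi(u)^\dagger\Psi(v)\rangle=\langle u,Cv\rangle$. Define
$$O=\prod_{j=1}^m\Psi(wv_j)^\dagger\,\Psi(wu_j),\qquad y=\prod_{j=1}^my_j .$$
The operator $O$ is even in each block. Each of its factors annihilates an excitation above the leading eigenvector of $\sigma$.

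Let $\Gamma$ denote second quantization on these excitations. Then $O\,\Gamma(w^{-1})$ equals $\Gamma(w^{-1})$ times a product of normalized annihilators, so it is a contraction. Hence $O^\dagger O\le\Gamma(w^2)\le\sigma^{-s}$.

Wick's theorem gives $|\langle O\rangle|=y$. In the Pfaffian for $\langle O^\dagger O\rangle$, the two diagonal blocks have singular values $y_j$, each occurring twice. The off-diagonal block has norm at most $\|w\Pi_+C\Pi_+w\|\le2$, because $C\le2C'$. Taking a Schur complement gives
$$\langle O^\dagger O\rangle\le y^2(1+4y_m^{-2})^m\le2y^2 .$$

The function $\chi(\tau)=\mathrm{Tr}(\rho^\tau O^\dagger O)$ is decreasing and log-convex. We have $\chi(1)\le2y^2$, and Cauchy–Schwarz gives $\chi(2)\ge4^{-\ell}y^2$. Consequently $\chi(\tau)\ge y^2e^{-O(\ell)}$ for each fixed $\tau$. Since $\mathrm{Tr}(\rho^\tau\sigma^{-s})\ge\chi(\tau)$ and $\log y\gtrsim\ell^2$, the claim follows. ∎

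## 6 Discussion and outlook

For free fermions, the relevance of lattice effects depends on $\alpha$ and $z$ only through $s$, and the threshold is an elementary function of the cross-ratio. The TFIM has the same threshold in the whole DPI range, although its field theory is different. Together with the continuum result of Ref. [6], this suggests that (3) applies to other critical chains. We have not proved this.

Our proofs use equal blocks and half filling. They do not give the $\ell^{-2}$ convergence rate observed in Ref. [5] or the coefficients of the growth laws. For the TFIM, the subcritical result is boundedness for $z\le\alpha$, and convergence remains open.

## Appendix A: From correlation matrices to mutual information

Let $\rho_N$ be the Gaussian state with $\langle c_j^\dagger c_i\rangle=N_{ij}$. Transposing all correlation matrices does not change the RMI, so this convention is harmless. Define
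$$f_t(\xi)=\frac{\xi^t}{\xi^t+(1-\xi)^t},\qquad\varphi_t(\xi)=\log[\xi^t+(1-\xi)^t].$$
Put $N=f_t(C)$, $N'=f_t(C')$ and $V_t=N-N'$. Then $\rho^t=e^{\mathrm{Tr}\varphi_t(C)}\rho_N$, and similarly for $\sigma^t$.

### A.1 Schatten norm estimates

Call a family of matrices *tame* if each $\|\cdot\|_p$, $p>0$, is bounded uniformly in $\ell$. For $q<p\le1$, the quantity $\|\cdot\|_p^p$ is subadditive and
$$\|\Delta\|_p^p\le\|\Delta\|^{p-q}\|\Delta\|_q^q .$$
Expanding $T_{jl}$ in $(j+l)/D$ gives rank-$n$ approximations with error $O((\ell/D)^n)$. Thus $V$ is tame.

The first lemma is of a known type [11]. We include a proof.

**Lemma A1.** *Let $h$ be analytic near a thin rhombus with diagonal $[0,1]$, except at $0$ and $1$, and let $|h(\zeta)|\lesssim|\zeta(1-\zeta)|^\gamma$ with $\gamma>0$. If $0\le N_1,N_2\le1$ and $N_1-N_2$ is tame, then so is $h(N_1)-h(N_2)$.*

*Proof.* Apply Cauchy's formula on the rhombus. Cut the contour into pieces, each lying within $\delta/2$ of a point $\zeta_0$ at distance $\delta$ from $[0,1]$. This takes boundedly many pieces for each dyadic range of $\delta$.

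Expand the resolvents around $\zeta_0$. The $m$-th term is a scalar of size $O(\delta^\gamma2^{-m})$ times
$$\Delta_m=\delta^{m+1}\big[(\zeta_0-N_1)^{-m-1}-(\zeta_0-N_2)^{-m-1}\big].$$
Here $\|\Delta_m\|\le2$, and telescoping gives $\|\Delta_m\|_q^q\lesssim(m+1)\delta^{-q}$. The sum of the $p$-th powers over $m$ and $\delta$ converges if $q<\min(\gamma,1)p$. ∎

**Lemma A2.** *If $\Delta$ is tame and $\|M'^{-a}\Delta M'^{-b}\|\lesssim1$ with $a>0$ and $b\ge0$, then $M'^{-\theta a}\Delta M'^{-\theta b}$ is tame for $0\le\theta<1$.*

*Proof.* Decompose both sides into the spectral shells $M'\in(e^{-n-1},e^{-n}]$, omitting the right decomposition if $b=0$. The $(n,m)$ block contributes $O(e^{-(p-q-\theta p)(an+bm)})$ to $\|\cdot\|_p^p$. Choose $q<(1-\theta)p$. ∎

The matrices $C'\pm V$ are unitarily equivalent to $C$. The block-diagonal part of $M=C(1-C)\ge0$ is $M'-V^2$. Therefore
$$\pm V\le C',\qquad\pm V\le1-C',\qquad V^2\le M',\qquad M\le2M'. \tag{A1}$$

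Let $0<s<1$ and $t>s$, and put $\gamma=\min(t,1)$. Lemma A1 applies to $\varphi_t$ and to $h(\xi)=f_t(\xi)-\xi$. Operator monotonicity gives $M^\gamma\le2^\gamma M'^\gamma$. Hence $V_t-V=h(C)-h(C')$ remains bounded when multiplied by $M'^{-\gamma/2}$ on both sides.

Let $\Pi_+$ project onto $C'\le1/2$, and put $\Pi_-=1-\Pi_+$. By (A1) and the two lemmas, the following are tame:
$$\varphi_t(C)-\varphi_t(C'),\qquad W(V_t-V)W,\qquad WV,\qquad W\Pi_\pm V\Pi_\pm W. \tag{A2}$$

### A.2 Upper bound

By (P1) we may assume $z\ge1$. Along the path $N_\lambda=N'+\lambda V_t$,
$$\partial_\lambda\rho_{N_\lambda}=\sum_{ij}(V_t)_{ij}\,[c_i^\dagger,\{c_j,\rho_{N_\lambda}\}].$$
To verify this, pair both sides with a normal-ordered monomial and move the brackets onto it. The result is the cofactor expansion of the derivative of its Wick determinant.

Write $WV_tW=\sum_n\mu_n|e_n\rangle\langle f_n|$ as a singular value decomposition. Moving $\sigma^{-s/2}$ past a creation or annihilation operator multiplies its wave function by $G^{\pm s/2}$, and $\|G^{\pm s/2}W^{-1}\|\le1$. So $J_\lambda=\sigma^{-s/2}\rho_{N_\lambda}\sigma^{-s/2}$ satisfies
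$$\|\partial_\lambda J_\lambda\|_z\le4\|WV_tW\|_1\|J_\lambda\|_z .$$
Since $\|J_0\|_z=1/\mathrm{Tr}\,\sigma^t$, Grönwall's inequality gives
$$sI_{\alpha,z}\le\mathrm{Tr}[\varphi_t(C)-\varphi_t(C')]+4\|WV_tW\|_1 .$$
With (A2), this proves Proposition 3(i). ∎

### A.3 Lower bound

Set $E=G^{-s}$ and
$$L=1+(E-1)N'=\frac{1+G^{t-s}}{1+G^t},\qquad b=\frac{E-1}{L}.$$
The Gaussian trace formula $\mathrm{Tr}[\rho_N\Gamma(E)]=\det[1+(E-1)N]$ gives
$$\frac{\mathrm{Tr}\rho^t\sigma^{-s}}{\mathrm{Tr}\,\sigma^{t-s}}=\frac{\mathrm{Tr}\rho^t}{\mathrm{Tr}\,\sigma^t}\det Q,\qquad Q=1+(\Pi_+-\Pi_-)|b|^{1/2}V_t|b|^{1/2}. \tag{A3}$$

The Hermitian part of $Q$ is block diagonal with respect to $\Pi_\pm$. Since $-N'\le V_t\le1-N'$, it is at least $1-bN'=L^{-1}$ on $\Pi_+$ and at least $1+b(1-N')=EL^{-1}$ on $\Pi_-$. Both are at least $1/2$, so $\mathrm{Re}\,Q\ge1/2$.

Write $Q=1+Q_1+Q_2$ with $Q_1$ Hermitian and $Q_2$ anti-Hermitian. Because $|b|\lesssim W^2$, (A2) gives $\|Q_1\|_1=O(1)$. The inverse of $1+\lambda Q_1+Q_2$ has norm at most 2 for $0\le\lambda\le1$. Integrating the logarithmic derivative of its determinant gives
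$$\log\det Q\ge\log\det(1+Q_2)-O(1)=\log\det(1+\Xi^\dagger\Xi)-O(1),$$
where $\Xi=|b|^{1/2}\Pi_+V_t\Pi_-|b|^{1/2}$.

Now take $t=\tau\ge s+1$. Then
$$|b|^{1/2}\Pi_+=C'^{-s/2}+O(1),\qquad|b|^{1/2}\Pi_-=(1-C')^{-s/2}+O(1).$$
By (A2), $\Xi$ differs from $C'^{-s/2}V(1-C')^{-s/2}$ by $O(1)$ in trace norm. The latter matrix has $Y_s$ as one of its two nonzero blocks. Finally, $\log\det(1+\Xi^\dagger\Xi)$ is Lipschitz in trace norm, and $\mathrm{Tr}\rho^\tau/\mathrm{Tr}\,\sigma^\tau\asymp1$ by (A2). This proves Proposition 3(ii). ∎

### A.4 Continuum limit

The normalized operator proportional to $\sigma^{-s/2}\rho^t\sigma^{-s/2}$ is Gaussian, with correlation matrix
$$\tilde N=E^{1/2}N[1+(E-1)N]^{-1}E^{1/2}.$$
For $\rho=\sigma$ this is $\tilde N'=f_{1/z}(C')$.

Put $U=WV_tW$, $b_0=bW^{-2}$ and $e_0=E^{1/2}L^{-1}W^{-1}$. Both $b_0$ and $e_0$ are functions of $C'$ that are continuous on $[0,1]$. The resolvent identity and (A3) give
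$$\tilde N-\tilde N'=e_0U(1+b_0U)^{-1}e_0,$$
$$(\alpha-1)I_{\alpha,z}=z\,\mathrm{Tr}[\varphi_t(C)-\varphi_t(C')]+z\log\det(1+b_0U)+\mathrm{Tr}[\varphi_z(\tilde N)-\varphi_z(\tilde N')]. \tag{A4}$$

Embed the chain in $L^2(\mathbb R)\otimes\mathbb C^2$ by step functions on cells of width $2/\ell$, with one component per sublattice. Extend all matrices by zero. The discrete Hilbert transform converges strongly to the continuous one, as is seen from its Fourier symbol. So $C$ and $C'$ converge strongly to the corresponding restrictions of the Dirac vacuum kernel
$$\tfrac12\delta(y-y')+\sigma_x\,\mathrm{p.v.}\frac{i}{2\pi(y-y')}.$$
The difference $V$ converges in norm to a compact operator, because this kernel is smooth between separated intervals.

We use two observations.

1. If $N_2$ converges strongly and $N_1-N_2$ converges in norm to a compact operator, then $h(N_1)-h(N_2)$ converges in norm for continuous $h$. This holds for polynomials and extends by uniform approximation.
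2. For a tame family, norm convergence implies trace-norm convergence.

They show that the first term of (A4) converges, and that $V_t$ converges in norm.

Decrease $s'$ so that $s<s'<\min(t,1)$. The hypothesis and Sec. A.1 give $\|M'^{-s'/2}V_tM'^{-s'/2}\|\lesssim1$, so $U$ is tame by Lemma A2. Replacing $W$ by $(M'+\delta)^{-s/2}$ changes $U$ by $O(\delta^{(s'-s)/2})$ in norm, uniformly in $\ell$. The regularized operators converge, so $U$ converges in trace norm.

The bound $\|Q^{-1}\|\le2$ makes $(1+b_0U)^{-1}$ uniformly bounded. The determinant in (A4) therefore has a nonzero limit, and $\tilde N-\tilde N'$ is tame and norm convergent. Lemma A1 and the two observations now apply to the last term. This proves Proposition 3(iii). ∎

## Appendix B: The spectrum of $X_s$

Define $a_k$ by $\hat u(k)=\langle a_k,u\rangle$. Fix $s_1\in(1/2,s_c)$. For $s\le s_1$ we have $\Lambda\asymp1$, and the eigenvalues of $X_s$ increase with $s$. It therefore suffices to treat $s\ge s_1$.

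### B.1 Upper bounds

The variable $q=\tan(k/2)$ maps the Fermi sea to the negative axis. For $g>0$, let
$$\Omega=\mathbb C\setminus\big((-\infty,0]\cup[g,\infty)\big).$$
We parametrize $\Omega$ by $q=\frac g2(1-\cos\zeta)$ with $0<\mathrm{Re}\,\zeta<\pi$. The harmonic measure of the negative axis is $\omega(q)=1-\mathrm{Re}\,\zeta/\pi$. Put $H(q)=\mathrm{Re}\sqrt{q(g-q)}$.

**Lemma B1.** *For $\lambda\ge1$ and nonreal $q\ne\pm i$,*
$$|\hat u(k)|^2\le\frac{|1+q^2|}{|\mathrm{Im}\,q|}\,\lambda^{-\omega(q)}\,e^{\ell[\,|\mathrm{Im}\,k|-2|\mathrm{Im}\,q|+2H(q)]}\,\langle u,(\lambda C_0+1)u\rangle .$$

*Proof.* We have $|\hat u|^2=|P(q)|^2|1+q^2|^{1-\ell}$ for a polynomial $P$ of degree below $\ell$. Let $B_\pm$ map $\Omega$ conformally onto the disc with $B_\pm(\pm i)=0$. Then $|B_\pm|=e^{-\mathcal G(\cdot,\pm i)}$, where $\mathcal G$ is the Green function. The function
$$\Phi=P\,\big[B_+B_-/(1+q^2)\big]^{\ell/2}\lambda^{(1-\zeta/\pi)/2}$$
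is bounded and analytic in $\Omega$. Counting both sides of the cuts,
$$\int_{\partial\Omega}|\Phi|^2|dq|\le2\pi\langle u,(\lambda C_0+1)u\rangle .$$

Let $\phi$ map the disc onto $\Omega$ with $\phi(0)=q$. This map is rational, and $\phi'$ has zeros and poles only on the circle. Jensen's inequality for $\log(|\Phi\circ\phi|^2|\phi'|)$ therefore gives
$$|\Phi(q)|^2|\phi'(0)|\le\frac1{2\pi}\int_{\partial\Omega}|\Phi|^2|dq| .$$
By the Schwarz lemma, $|\phi'(0)|\ge|\mathrm{Im}\,q|$.

It remains to bound the Green functions. By symmetry take $\mathrm{Im}\,q>0$. Reflection gives
$$\mathcal G(q,i)-\mathcal G(q,-i)=\log\left|\frac{q+i}{q-i}\right|=\mathrm{Im}\,k .$$
In the lower half-plane, $\mathcal G(q,\cdot)$ is the Poisson integral of its nonnegative values on $(0,g)$. Hence $y\,\mathcal G(q,-iy)$ increases with $y$. From the Green function of the strip, its limit is $\frac g2e^{-\mathrm{Im}\zeta}\sin\mathrm{Re}\,\zeta=H(q)-\mathrm{Im}\,q$. Thus $\mathcal G(q,-i)\le H(q)-\mathrm{Im}\,q$. ∎

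Let $s_1\le s\le s_c$, and let $P_n$ project onto $C_0\in(e^{-n-1},e^{-n}]$. Take $\lambda=e^n$ and $u\in\mathrm{Ran}\,P_n$ in Lemma B1. Then $\|P_nC_0^{-s/2}a_k\|^2$ is bounded by a constant times
$$\frac{|1+q^2|}{|\mathrm{Im}\,q|}\,e^{(s-\omega)n}\,e^{\ell[\,|\mathrm{Im}\,k|-2|\mathrm{Im}\,q|+2H]}. \tag{B1}$$

*Small $k$.* Choose $g=K/\ell$ with $K$ large. On the circle $|k|=6/\ell$, $\omega$ then exceeds $s_c$ by a fixed amount, and (B1) gives $\|C_0^{-s/2}a_k\|\lesssim|\mathrm{Im}\,k|^{-1/2}$. This singularity is integrable, so Cauchy's formula gives $\|C_0^{-s/2}a_k\|^2\lesssim\ell$ for $|k|\le3/\ell$. By (5), this range contributes $O(1)$ to $\mathrm{Tr}X_s$ and to $\|X_s\|$.

*Larger $k$.* Let $|q|\ge1/\ell$, with $\arg q$ close to $\pi/2$. Solving $\omega(q)=s$ for $g$ gives
$$g=\frac{2(\mathrm{Re}\,q-|q|\cos\pi s)}{\sin^2\pi s},\qquad H=H_s(q):=\frac{|q|-\cos\pi s\;\mathrm{Re}\,q}{\sin\pi s}. \tag{B2}$$
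Put $n_q=2\ell\,\partial_sH_s(q)$. For a small fixed $\delta$, choose $g$ instead so that
$$\omega=s+\delta\,\mathrm{sgn}(n-n_q)/\sqrt{\ell|q|}.$$
Expanding $H_\omega$ to second order in (B1) yields
$$\|P_nC_0^{-s/2}a_k\|^2\lesssim\frac{|1+q^2|}{|q|}\exp\!\Big(\ell[\mathrm{Im}\,k-2\,\mathrm{Im}\,q+2H_s]-\frac{\delta|n-n_q|}{\sqrt{\ell|q|}}\Big). \tag{B3}$$

On the axis $k=i\kappa$ we have $q=ir$, with $r=\tanh(\kappa/2)$ and $d\kappa=2\,dr/(1-r^2)$. Including the weight $e^{-D\kappa}$ from (5), the $n$-independent part of the exponent becomes
$$-d\,(\kappa-2r)-2r\Big(D-\frac{\ell}{\sin\pi s}\Big)\le O(1)-\gamma\ell r^3-\gamma\varepsilon\ell r \tag{B4}$$
for some $\gamma>0$. The threshold $s_c$ is where the term linear in $r$ changes sign. Summing over $n$,
$$\mathrm{Tr}X_s\lesssim1+\int_0^1\sqrt{\ell/r}\;e^{-\gamma\ell r^3-\gamma\varepsilon\ell r}dr\lesssim\Lambda .$$

For the norm, put $v=\sqrt{\ell r}$, so that $n_q=\beta v^2$ with $\beta\asymp1$. Let $\theta_n=e^{-\delta|n-\beta v^2|/2v}$. For a unit vector $u$, Eqs. (B3) and (B4) and Cauchy–Schwarz give
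$$\langle u,X_su\rangle\lesssim1+\int_1^\infty\frac{dv}{v}\Big(\sum_n\theta_n\|P_nu\|\Big)^2\lesssim1+\sum_n\|P_nu\|^2\int_1^\infty\theta_n\,dv\lesssim1 .$$
The last step uses $|n-\beta v^2|/v\ge\sqrt\beta\,|\sqrt n-\sqrt\beta v|$. ∎

### B.2 Test polynomials

For $0<g\le1/2$ and $\mathrm{Im}\,k\ge0$, define
$$S_g(k)=\mathrm{Re}\int_0^k\sqrt{\frac{g-\sin k'}{\sin k'}}\,dk',$$
with the root positive on $(0,\arcsin g)$. Extend $S_g$ evenly to the lower half-plane. It is $2\pi$-periodic and equals $|\mathrm{Im}\,k|+O(1)$.

On the real axis, $S_g$ vanishes on $F=\{\sin k<0\}$. On $F'=\{\sin k>g\}$ it equals
$$\mathcal E(g)=\int_0^g\sqrt{\frac{g-y}{y(1-y^2)}}\,dy=\frac{\pi g}2+O(g^3),\qquad\mathcal E'(g)\asymp1 .$$
In the two gaps it lies between these values.

Let $\nu$ be a positive integer and $\mathcal L(k)=\log|2\sin(k/2)|$. Computing the jump of the normal derivative gives
$$\frac\nu2S_g(k)=\int\mathcal L(k-k')\,d\mu(k')+\text{const},\qquad d\mu=\frac{\nu}{2\pi}\sqrt{\frac{\sin k-g}{\sin k}}\,dk\ \text{ on }F\cup F' .$$
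The growth of $S_g$ fixes the total mass of $\mu$ to be $\nu$.

Call $g$ *admissible* if $\mu(F)$ is an integer. Since $\partial_g\mu(F)\ge\nu/5$, consecutive admissible values are at most $5/\nu$ apart.

The next lemma uses Totik's method of placing zeros at centers of mass [12].

**Lemma B2.** *For admissible $g\ge1/\nu$, there is a trigonometric polynomial $p$ with frequencies $-\nu/2,\dots,\nu/2$ such that*
$$|p(k)|^2\lesssim e^{\nu S_g(k)}\ \ (k\text{ real}),\qquad|p(i\kappa)|^2\gtrsim e^{\nu S_g(i\kappa)}\ \ (\kappa\asymp g).$$
*The constants are uniform in $\nu$ and $g$.*

*Proof.* Partition $F$ and $F'$ into arcs $I$ of unit mass, with centers of mass $k_I$. Let $p$ be the multiple of $\prod_I\sin\frac{k-k_I}2$ for which
$$\log|p|-\frac\nu2S_g=\sum_Ie_I,\qquad e_I(k)=\int_I[\mathcal L(k-k_I)-\mathcal L(k-k')]\,d\mu(k').$$

At distance $y$ from the nearest edge, the density of $\mu$ is comparable to $\nu\max(1,\sqrt{g/y})$ on $F$ and to $\nu\min(1,\sqrt{y/g})$ on $F'$. Hence, for any arcs $J'\subset J$ in one component,
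$$(|J'|/|J|)^{3/2}\lesssim\mu(J')/\mu(J)\lesssim(|J'|/|J|)^{1/2}. \tag{B5}$$

In each component, count the arcs outward from the point nearest to $k$. The first inequality in (B5) gives, for the $j$-th arc,
$$\frac{|I|}{|I|+\mathrm{dist}(k,I)}\lesssim j^{-2/3}.$$
If $\mathrm{dist}(k,I)\ge|I|$, the linear Taylor term in $e_I$ vanishes. Then $|e_I|\lesssim|I|^2/\mathrm{dist}(k,I)^2\lesssim j^{-4/3}$, which is summable.

Only boundedly many arcs remain. For each of them, the second inequality in (B5) gives $\int_I\mathcal L(k-k')d\mu\ge\log|I|-O(1)$, so $e_I\le O(1)$. This proves the upper bound.

Since $\nu g\ge1$, all arcs have length $O(g)$. For $k=i\kappa$ with $\kappa\asymp g$, every point of a remaining arc is at distance $\asymp\kappa$ from $k$. Thus $|e_I|=O(1)$, which proves the lower bound. ∎

For small $\kappa\asymp g$, replacing $\sin k'$ by $k'$ gives
$$S_g(i\kappa)-(1-s)\mathcal E(g)=\frac{\pi g}2\big[s-\omega(i\kappa)\big]+H(i\kappa)+O(\kappa^3).$$
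Here $\omega$ and $H$ are the functions of Sec. B.1, evaluated at the point $i\kappa\in\Omega$. The main term is smooth and homogeneous of degree one in $(g,\kappa)$, and its $g$-derivative is $\frac\pi2[s-\omega(i\kappa)]$. By (B2), it is stationary at $g_\kappa=-2\kappa\cos\pi s/\sin^2\pi s$. Therefore
$$S_g(i\kappa)-(1-s)\mathcal E(g)=\frac{\kappa}{\sin\pi s}+O\Big(\frac{(g-g_\kappa)^2}{\kappa}+\kappa^3\Big). \tag{B6}$$

### B.3 Lower bounds

*The case $s_c<s<1$.* Fix $\kappa_0$ small. By (B6) and continuity, there are $\gamma>0$ and an interval $\mathcal J$ around $\kappa_0$ such that
$$S_g(i\kappa)-(1-s)\mathcal E(g)\ge\frac{\kappa}{\sin\pi s_c}+\gamma$$
for $\kappa\in\mathcal J$ and $g$ near $g_{\kappa_0}$.

Take $\nu=\ell-m$, an admissible $g$ near $g_{\kappa_0}$, and $\lambda=e^{\nu\mathcal E(g)}$. Consider the $m$-dimensional space of vectors with $\hat u=p\,h$, where $h$ has frequencies $-\frac{m-1}2,\dots,\frac{m-1}2$. Lemma B2 and Hölder's inequality give
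$$\langle u,C_0^su\rangle\le\langle u,C_0u\rangle^s\langle u,u\rangle^{1-s}\lesssim\lambda^{1-s}\|h\|_2^2 .$$
Restricting (5) to $\mathcal J$ and using (R) gives
$$\langle u,Tu\rangle\gtrsim\lambda^{1-s}e^{\gamma\ell-O(m)}\|h\|_2^2 .$$
Choose $m$ to be a small multiple of $\ell$. After decreasing $\gamma$, the min-max principle proves the last statement of Proposition 4.

*The case $s_1\le s\le s_c$.* Let $K/\ell\le\kappa\le\Lambda^2/\ell$, with $K$ a large constant. Then $\ell\kappa^3\le1$ and $\varepsilon\ell\kappa\le1$.

Put $m=\lceil1/\kappa\rceil$ and $\nu=\ell-m$. For admissible $g$ with $|g-g_\kappa|\le\sqrt{\kappa/\ell}$, take
$$\hat u(k)=p(k)\,\frac{\sin(mk/2)}{m\sin(k/2)},\qquad\lambda=e^{\nu\mathcal E(g)}.$$
The second factor has mean square $1/m$ on the circle and is at least 1 at $i\kappa$. By Lemma B2 and (B6),
$$\langle u,(\lambda C_0+1)u\rangle\lesssim\lambda\kappa,\qquad|\hat u(i\kappa)|^2\gtrsim\lambda^{1-s}e^{\ell\kappa/\sin\pi s}.$$
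Cauchy–Schwarz then gives
$$\lambda^s\langle a_{i\kappa},(\lambda C_0+1)^{-1}a_{i\kappa}\rangle\gtrsim\kappa^{-1}e^{\ell\kappa/\sin\pi s}.$$
These values of $\log\lambda$ fill an interval of length $\asymp\sqrt{\ell\kappa}$ with gaps of size $O(1)$, so the bound holds on the whole interval. Inserting it into $C_0^{-s}=\frac{\sin\pi s}\pi\int_0^\infty\lambda^{s-1}(\lambda C_0+1)^{-1}d\lambda$ yields
$$\|C_0^{-s/2}a_{i\kappa}\|^2\gtrsim\sqrt{\ell/\kappa}\;e^{\ell\kappa/\sin\pi s}. \tag{B7}$$

Now let $u=C_0^{-s}a_{i\kappa}/\|C_0^{-s/2}a_{i\kappa}\|$, so that $|\hat u(k)|\le\|C_0^{-s/2}a_k\|$ with equality at $k=i\kappa$. On the disc $|k-i\kappa|\le\sqrt{\kappa/\ell}$ we have
$$q=k/2+O(1/\ell),\qquad|k|=\mathrm{Im}\,k+O(1/\ell).$$
Summing (B3) over $n$ shows that the analytic function
$$\hat u(k)\exp\Big(\frac{\ell\,(i+\cos\pi s)\,k}{2\sin\pi s}\Big)$$
is $O((\ell/\kappa)^{1/4})$ on this disc. By (B7), it has this order of magnitude at the center. Cauchy's derivative estimate extends the lower bound to a concentric disc whose radius is smaller by a fixed factor.

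Thus, for $|\kappa'-\kappa|\le\gamma\sqrt{\kappa/\ell}$ with $\gamma$ small,
$$|\langle a_{i\kappa'},C_0^{-s}a_{i\kappa}\rangle|^2\gtrsim\frac\ell\kappa\,e^{\ell(\kappa+\kappa')/\sin\pi s}\gtrsim\frac\ell\kappa\,e^{D(\kappa+\kappa')}.$$
The second inequality uses $\varepsilon\ell\kappa\le1$. Finally, by (5),
$$\mathrm{Tr}X_s^2=\iint e^{-D(\kappa+\kappa')}|\langle a_{i\kappa'},C_0^{-s}a_{i\kappa}\rangle|^2d\kappa\,d\kappa'\gtrsim\int_{K/\ell}^{\Lambda^2/\ell}\sqrt{\ell/\kappa}\,d\kappa=2(\Lambda-\sqrt K).$$
If $\Lambda^2<K$, the required bound is trivial. This completes the proof of Proposition 4. ∎
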